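\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\X{\mathfrak X}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\P{\mathcal P}
\def\eps{\varepsilon}
\def\Per{\mathsf{Per}}
\def\mtxe{\mathcal M^{\mathsf e}_T(X)}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of pure strictly uniform models]{A short construction of pure strictly uniform models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Jewett--Krieger theorem, every ergodic automorphism has a strictly ergodic model. Hansel extended this to non-ergodic automorphisms. Downarowicz and Weiss showed that, apart from a periodic exception, his strictly uniform model can be made pure: its ergodic measures are copies of ergodic components taken from a prescribed set of full measure. We give a short proof of their theorem, based on the ergodic theorem and Rokhlin towers. No model theorem is assumed, not even that of Jewett and Krieger. We also determine the exact extent of the periodic exception.
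\end{abstract}

\maketitle

\section{Introduction}

A topological dynamical system is \emph{strictly ergodic} if it is minimal and carries only one invariant probability measure. Jewett \cite{J}, in the weakly mixing case, and Krieger \cite{Kr}, in general, showed that every ergodic automorphism is isomorphic to such a system. For automorphisms which are not ergodic, Hansel \cite{H} obtained a \emph{strictly uniform} model. This is a union of strictly ergodic subsystems on which the ergodic averages of each continuous function converge uniformly. Hansel's model may contain a null set of subsystems which have nothing to do with the given automorphism. Downarowicz and Weiss \cite{DW2} proved that these can be avoided. Given a set $\K$ of ergodic components of full measure, and leaving aside some periodic systems, they built a strictly uniform model which is \emph{pure}, that is, which represents only members of $\K$, each at most once.

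Their proof, the only one we know of, runs as follows. A Cantor set of ergodic measures is realized in a compact system by a theorem of Downarowicz on faces of simplices \cite{D}. That system receives an infinite hierarchy of congruent markers and is modified by continuous codes until it becomes uniform. A further argument, in the space of compact subsets, extracts strictly uniform pieces. The Jewett--Krieger theorem handles countably many leftover components. Finally, all the pieces are recoded so as to accumulate on a topologically mixing strictly ergodic system, supplied by a theorem of Lehrer \cite{L}.

In this note we replace these steps by a single lemma on measurable codes. It takes a code with values in a renewal system (the set of free concatenations of finitely many words) and perturbs it into a smaller renewal system, on which one more pattern has almost constant frequency. Iterating the lemma gives a strictly uniform model inside any prescribed renewal system. Purity then comes from Lusin's theorem. The pieces need no recoding, since each can be built where it is wanted.

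Several ingredients are borrowed. Replacing atypical names along a tower is the classical mechanism of the Jewett--Krieger theorem; see \cite{HR,DGS,GW}. Strictly ergodic systems obtained from nested concatenation rules go back to \cite{HK,G}, and successive codings into mixing subshifts are familiar from \cite{DGS}. From \cite{DW2} we keep the arrays with redundant rows, the tree of nested subsystems, and the plan of letting countably many compact pieces converge to one strictly ergodic system. What we add is an arrangement of these ideas which needs neither the marker hierarchy nor the results of \cite{J,Kr,H,D,L}.

Section \ref{sec2} contains the statement and some elementary tools, and Section \ref{sec3} contains the proof.

\section{Pure strictly uniform models; definitions and tools}\label{sec2}

\subsection{Models and purity}

As in \cite{DW2}, we take the measure-preserving system to be given by a homeomorphism $T$ of a compact metric space $X$ and an invariant Borel probability measure $\mu$. Every automorphism of a standard probability space has this form. Let $\mtxe$ be the set of ergodic measures and let $\mu=\int\nu\,d\xi(\nu)$ be the ergodic decomposition. The image of a measure $\nu$ under a map $\Phi$ is written $\Phi^*\nu$.

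\begin{defn}[\cite{DW2}]
Let $\K\subset\mtxe$ be a Borel set with $\xi(\K)=1$. A topological system $(Y,\bar T)$ is a \emph{model} of $\mu$ if it carries an invariant measure isomorphic to $\mu$. The model is \emph{pure} with respect to $\K$ if there is a Borel bijection from the set of ergodic measures of $Y$ onto a set $\K'\subset\K$ with $\xi(\K')=1$, which sends each measure to an isomorphic one.
\end{defn}

Periods always mean minimal periods. Let $\K_p$ be the (Borel) set of measures in $\K$ carried by an orbit of period $p$, and put
$$
\Per(\K)=\{p:\K_p\neq\emptyset\},\qquad \Per_+(\K)=\{p:\xi(\K_p)>0\}.
$$
An invariant measure is \emph{aperiodic} if it vanishes on the set of periodic points.

\begin{thm}\label{main}
Let $\K\subset\mtxe$ be a Borel set with $\xi(\K)=1$. Then $\mu$ has a zero-dimensional strictly uniform model, pure with respect to $\K$, if and only if at least one of the following holds:
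\begin{enumerate}
\item[(a)] $\K$ contains an aperiodic measure;
\item[(b)] there is a finite set $F\subset\Per(\K)$ such that every $p\in\Per_+(\K)$ has a divisor in $F$.
\end{enumerate}
\end{thm}

This contains the existence statement of \cite[Theorems 2.4 and 3.2]{DW2}. The case excluded there is that $\K$ consists of periodic measures and $\Per(\K)$ contains an infinite sequence having no common divisor in $\Per(\K)$. Suppose that (a) and (b) both fail. Then infinitely many elements of $\Per(\K)$ have no proper divisor in $\Per(\K)$, for otherwise these elements would serve as $F$. No two of them have a common divisor in $\Per(\K)$, so we are in the excluded case.

The converse assertion of \cite{DW2}, that no model exists anywhere in the excluded case, is too broad as worded in the arXiv version, and Theorem \ref{main} corrects it. The first example below shows the difference.

\begin{exam}
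Let $\K$ consist of periodic measures with periods $2^n$ and $3^n$, $n\ge1$. These periods have no common divisor in $\Per(\K)$. Nevertheless (b) holds with $F=\{2,3\}$, so the model exists.
\end{exam}

\begin{exam}
Let $X$ be the subshift generated by the periodic sequences $((01)^k0)^\infty$ with $2k+1$ prime. It consists of one periodic orbit for each prime period, including $2$, and one non-recurrent orbit. Let $\mu$ charge every periodic orbit and let $\K=\mtxe$. Both (a) and (b) fail, although $X$ itself is a pure model. Thus the obstruction comes from purity together with strict uniformity.
\end{exam}

Besides the ergodic theorem, we use three standard facts.
\begin{enumerate}[(A)]
\item For a Borel set $\A\subset\mtxe$, the set $X_\A$ of points generic for some member of $\A$ is Borel and invariant, and $\nu(X_\A)=1$ for all $\nu\in\A$ (see \cite{O}).
\item A Borel injection between standard Borel spaces has a Borel image and a Borel inverse. Every standard Borel space is Borel isomorphic to a closed subset of the Cantor set (see \cite[15.2 and 15.6]{K}).
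\item (Lusin's theorem \cite[17.11 and 17.12]{K}.) Given a finite Borel measure on a Polish space, a Borel map from a Borel subset $\A$ into a compact metric space is continuous on compact subsets of $\A$ of measure arbitrarily close to that of $\A$.
\end{enumerate}

The following criterion is known \cite{DW1}. We include its short proof.

\begin{lem}\label{crit}
A system $(Y,\bar T)$ is strictly uniform if and only if there is a continuous map $\pi$ from $Y$ onto a metric space whose fibers are strictly ergodic subsystems.
\end{lem}

\begin{proof}
Under either condition, each $y\in Y$ lies in a strictly ergodic subsystem. Let $\lambda_y$ be its invariant measure. The averages $A_n^f(y)=\frac1n\sum_{i<n}f(\bar T^iy)$ of a continuous function $f$ tend to $\int f\,d\lambda_y$. If they always converge uniformly, then $\pi(y)=\lambda_y$ is continuous and has the required fibers.

Conversely, let $\pi$ be given, let $y_j\to y$ and let $n_j\to\infty$. Every limit point of the measures $\frac1{n_j}\sum_{i<n_j}\delta_{\bar T^iy_j}$ is invariant and projects to $\delta_{\pi(y)}$, so it equals $\lambda_y$. Hence $A^f_{n_j}(y_j)-A^f_{m_j}(y_j)\to0$ whenever $y_j$ converges and $n_j,m_j\to\infty$. By compactness, the sequence $(A_n^f)$ is uniformly Cauchy.
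\end{proof}

\subsection{Arrays and bundles}

Let $\X=\{0,1\}^{\N\times\Z}$ be the space of binary arrays, with rows numbered downward by $\N=\{1,2,\dots\}$ and columns numbered by $\Z$. The horizontal shift is denoted by $\sigma$. A \emph{rectangle} is a finite binary matrix $Q$. It has a height and a length, and the length is denoted by $|Q|$. Occurrences of $Q$, in an array or in another rectangle, are always understood to be in the top rows. Let $[Q]$ be the set of arrays with an occurrence of $Q$ beginning in column $0$.

Call a subsystem (a nonempty closed invariant set) $S\subset\X$ \emph{$(Q,\eps)$-fine} if
\begin{enumerate}
\item[(i)] $Q$ occurs either in every array of $S$ or in none, and
\item[(ii)] $|\lambda([Q])-\lambda'([Q])|\le\eps$ for all invariant measures $\lambda,\lambda'$ on $S$.
\end{enumerate}
Both conditions pass to smaller subsystems. A subsystem which is $(Q,\eps)$-fine for all $Q$ and all $\eps>0$ is minimal by (i) and uniquely ergodic by (ii).

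A \emph{bundle} is a closed set $Y\subset L\times\X$, where the \emph{base} $L$ is compact, metrizable and zero-dimensional, and each section $Y_t=\{y:(t,y)\in Y\}$, $t\in L$, is a strictly ergodic subsystem. Under $\mathrm{id}\times\sigma$, a bundle is a zero-dimensional system, and it is strictly uniform by Lemma \ref{crit}.

\begin{defn}\label{real}
A Borel set $\A\subset\mtxe$ is \emph{realized in} a subsystem $S\subset\X$ if there are a bundle $Y\subset L\times S$, a Borel bijection $\tau:\A\to L$, and an equivariant Borel injection $\Phi$ of an invariant Borel set $X'\subset X$ into $Y$, such that for every $\nu\in\A$ we have $\nu(X')=1$ and $\Phi^*\nu$ is carried by the fiber over $\tau(\nu)$.
\end{defn}

The empty set counts as realized in every $S$. To obtain the model in Theorem \ref{main} it suffices to realize a set $\A\subset\K$ with $\xi(\A)=1$. Indeed, each ergodic measure on $Y$ is carried by one fiber, and this gives a continuous bijection from the set of ergodic measures onto $L$. Its composition with $\tau^{-1}$ is a Borel bijection onto $\A$ which sends $\Phi^*\nu$ to $\nu$. By (B), $\Phi$ is an isomorphism from $\nu$ to $\Phi^*\nu$ for every $\nu\in\A$. Since $\mu(X')=1$, it is also an isomorphism from $\mu$ to $\Phi^*\mu$.

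\subsection{Towers}

We need the classical Rokhlin lemma with two heights, a special case of Alpern's theorem \cite{A}. We recall the usual argument.

\begin{lem}\label{tower}
For every $N\ge1$ there is a Borel set $B\subset X$ whose visits divide every non-periodic orbit into intervals of lengths $N$ and $N+1$.
\end{lem}

\begin{proof}
Cover the set of non-periodic points by Borel subsets $G_1,G_2,\dots$ such that $G_i\cap T^jG_i=\emptyset$ for $0<j<N^2$. Put
$$
C_i=G_i\setminus\bigcup_{|j|<N^2}T^j(C_1\cup\dots\cup C_{i-1}).
$$
The visits to $\bigcup_iC_i$ divide each non-periodic orbit into intervals with lengths in $[N^2,2N^2)$. Write each such length, in a fixed way, as a sum of terms $N$ and $N+1$, and subdivide accordingly.
\end{proof}

Note that $B$ has measure at most $1/N$ for every aperiodic measure. By a \emph{code} of an invariant measure we mean a Borel map $\phi$ from an invariant Borel set of full measure into $\X$, with $\phi\circ T=\sigma\circ\phi$. To \emph{cut $\phi(x)$ along $B$} is to cut it just before each column $n$ with $T^nx\in B$.

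\subsection{Renewal systems}

A \emph{dictionary} is a finite set $W$ of rectangles of a common height $h$, two of which have consecutive lengths. Let $W^*$ be the set of finite concatenations of members of $W$, including the empty one. Every sufficiently large integer is the length of a member of $W^*$.

The \emph{renewal system} $S(W)$ is the subsystem of $\X$ consisting of the arrays whose top $h$ rows form a two-sided infinite concatenation of members of $W$. The other rows are unrestricted. We may raise the height of $W$ without changing $S(W)$, by extending its members downward in all possible ways. The whole space $\X$ is a renewal system.

\begin{lem}\label{close}
Let $W$ be a dictionary of height $h$ and let $U\in W^*$. There is an integer $g$ with the following property. Every rectangle $R$ of height $h$ and length at least $2g$ which occurs in $S(W)$ can be changed, in its first $g$ and last $g$ columns only, into a rectangle $R^\circ\in W^*$ which begins with $U$.
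\end{lem}

\begin{proof}
Let $b$ be the greatest length in $W$, and let $a$ be such that all integers $n\ge a$ are lengths of members of $W^*$. Put $g=|U|+a+b$. Since $R$ is part of a concatenation of members of $W$, we can write $R=R_1R_2R_3$ with $R_2\in W^*$ and $|R_1|,|R_3|\in(g-b,g]$. Choose $V_1,V_3\in W^*$ of lengths $|R_1|-|U|$ and $|R_3|$, and put $R^\circ=UV_1R_2V_3$.
\end{proof}

\section{Pure strictly uniform models; the construction}\label{sec3}

\subsection{Modeling aperiodic measures}

The next lemma is the main step.

\begin{lem}\label{step}
Let $\phi$ be a code of an aperiodic measure $\rho$, with values in a renewal system $S$. Let $Q$ be a rectangle and let $0<\eps<1$. Suppose that, for almost every $x$, the frequency of $Q$ in $\phi(x)$ differs from a constant $c$ by less than $\eps$. Then there are a $(Q,6\eps)$-fine renewal system $S'\subset S$ and a code $\phi'$ of $\rho$ with values in $S'$, such that $\phi'$ and $\phi$ agree outside finitely many rows, and
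$$
\rho\{x:\phi'(x)\text{ and }\phi(x)\text{ differ in column }0\}<\eps.
$$
\end{lem}

\begin{proof}
Write $S=S(W)$, where the height $h$ of $W$ is at least that of $Q$. If $Q$ occurs in $S$, choose $U\in W^*$ in which $Q$ occurs. Otherwise take any $U\in W^*$. Fix $g$ and a map $R\mapsto R^\circ$ as in Lemma \ref{close}.

Call a rectangle $R$ of height $h$ \emph{good} if it occurs in $S$ and the number of occurrences of $Q$ in $R$ differs from $c|R|$ by less than $2\eps|R|$. Let $E_N$ be the set of $x$ such that, for every interval of at least $N$ columns containing column $0$, the top $h$ rows of $\phi(x)$ over this interval form a good rectangle. By the ergodic theorem for $T$ and $T^{-1}$, the sets $E_N$ increase to a set of full measure. Fix $N$ with
$$
\rho(E_N)>1-\tfrac\eps2\qquad\text{and}\qquad 2g+|Q|<\tfrac\eps2N,
$$
and put
$$
W'=\{R^\circ: R\text{ is good and }|R|\in\{N,N+1\}\},\qquad S'=S(W').
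$$
Both lengths appear in $W'$ because $E_N\ne\emptyset$, so $W'$ is a dictionary. Since $W'\subset W^*$, we have $S'\subset S$.

Every member of $W'$ begins with $U$, so $S'$ satisfies (i). In an infinite concatenation of members of $W'$, count the occurrences of $Q$ which begin within one member $R^\circ$. This number differs from the number of occurrences of $Q$ in $R$ by at most $2g+|Q|$, and hence from $c|R|$ by less than $3\eps|R|$. By the ergodic theorem, $|\lambda([Q])-c|\le3\eps$ for every invariant measure $\lambda$ on $S'$. Thus $S'$ is $(Q,6\eps)$-fine.

Take $B$ from Lemma \ref{tower} for this $N$, and cut the top $h$ rows of $\phi(x)$ along $B$. Replace each good piece $R$ by $R^\circ$, and each other piece by a fixed member of $W'$ of the same length. Leave the lower rows unchanged. This defines a code $\phi'$ with values in $S'$. Column $0$ can change only if $x\notin E_N$, or if $T^ix\in B$ for some $-g<i\le g$. The set of such $x$ has measure less than $\frac\eps2+\frac{2g}N<\eps$.
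\end{proof}

Iterating, we obtain Hansel's theorem for aperiodic measures, with control over the location of the model.

\begin{thm}\label{aper}
Let $\rho$ be an aperiodic invariant measure on $X$ and let $S$ be a renewal system. There are a bundle $Y\subset L\times S$ and an equivariant Borel injection $\Phi:X'\to Y$, where $X'$ is an invariant Borel set with $\rho(X')=1$. Moreover, each section $Y_t$ is the intersection of a decreasing sequence of renewal systems.
\end{thm}

\begin{proof}
Let $D_1,D_2,\dots$ be Borel sets separating the points of $X$, each listed infinitely many times. Form the array whose entry in row $i$ and column $n$ is $1_{D_i}(T^nx)$. Then use Lemma \ref{tower} to overwrite its top rows by a concatenation of two members, of consecutive lengths, of a dictionary for $S$. This gives a code $\phi_0$ of $\rho$ with values in $S$.

Let $Q_1,Q_2,\dots$ list all rectangles, each infinitely many times. We construct codes $\phi_k$, finite partitions $\P_k$ of sets of full measure into invariant Borel sets, and renewal systems $S_k(P)\supset\phi_k(P)$ for $P\in\P_k$. The partition $\P_0$ has one atom, to which we assign $S$. At step $k\ge1$, let $f(x)$ be the frequency of $Q_k$ in $\phi_{k-1}(x)$. Divide each atom $P\in\P_{k-1}$ according to the value of $\lfloor2^kf(x)\rfloor$, and discard null sets. To each resulting atom $P'\subset P$ apply Lemma \ref{step}, with the conditional measure on $P'$, the code $\phi_{k-1}$, the system $S_{k-1}(P)$, the rectangle $Q_k$ and $\eps=2^{-k}$. We obtain $\P_k$, $\phi_k$ and systems $S_k(P')$ such that
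\begin{enumerate}
\item $S_k(P')$ is $(Q_k,6\cdot2^{-k})$-fine and is contained in $S_{k-1}(P)$;
\item $\phi_k$ and $\phi_{k-1}$ agree outside finitely many rows, and they differ in column $0$ on a set of measure less than $2^{-k}$.
\end{enumerate}

Let $L$ be the set of decreasing sequences $t=(P_k)_{k\ge0}$ with $P_k\in\P_k$. It is a closed subset of a product of finite sets. Put
$$
Y=\{(t,y)\in L\times\X: y\in S_k(P_k)\text{ for all }k\}.
$$
For each $k$ the condition is closed, so $Y$ is closed. By (1), the section $Y_t=\bigcap_kS_k(P_k)$ is a decreasing intersection, and it is $(Q,\eps)$-fine for all $Q$ and $\eps$. Hence it is strictly ergodic, and $Y$ is a bundle.

By (2) and the Borel--Cantelli lemma, there is an invariant Borel set $X'$ of full measure on which all the $\phi_k$ are defined and each column changes at only finitely many steps. For $x\in X'$ let $\phi(x)=\lim_k\phi_k(x)$, and let $t(x)\in L$ be the sequence of atoms containing $x$. The systems $S_k(P_k)$ are closed and nested, so $\Phi(x)=(t(x),\phi(x))$ lies in $Y$. The map $\Phi$ is Borel and equivariant.

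Each step affects finitely many rows, so column $0$ of $\phi(x)$ differs from $(1_{D_i}(x))_{i\ge1}$ in finitely many entries. For two distinct points, the latter sequences differ in infinitely many entries. Therefore $\Phi$ is injective.
\end{proof}

Some fibers of this bundle may be unwanted. We remove them by passing to a compact subset of the base.

\begin{cor}\label{pure}
Let $\A\subset\mtxe$ be a Borel set of aperiodic measures, let $S$ be a renewal system and let $\delta>0$. Then some Borel set $\A'\subset\A$ with $\xi(\A\setminus\A')<\delta$ is realized in $S$.
\end{cor}

\begin{proof}
We may assume that $\xi(\A)>0$. Apply Theorem \ref{aper} to $\rho=\xi(\A)^{-1}\int_\A\nu\,d\xi(\nu)$, and let $t(x)$ be the first coordinate of $\Phi(x)$. After removing a Borel $\xi$-null set from $\A$, we have $\nu(X')=1$ for all $\nu\in\A$. By ergodicity, $t$ is $\nu$-almost surely equal to a constant $\tau(\nu)$. The map $\tau$ is Borel, because $\tau(\nu)\in C$ means that $\nu(t^{-1}C)=1$. It is also injective. Indeed, if $\tau(\nu)=\tau(\nu')$, then $\Phi^*\nu=\Phi^*\nu'$ by unique ergodicity of the fiber, and so $\nu=\nu'$ by (B).

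By (C), $\tau$ is continuous on a compact set $\A'\subset\A$ with $\xi(\A\setminus\A')<\delta$. Then $L'=\tau(\A')$ is compact. The part of $Y$ over $L'$, with $\Phi$ restricted to $t^{-1}(L')$, realizes $\A'$.
\end{proof}

\subsection{The general case}

It remains to treat periodic measures and to put the pieces together.

\begin{lem}\label{per}
Every Borel set $\A\subset\K_p$ is realized in every orbit $O\subset\X$ of period $p$.
\end{lem}

\begin{proof}
By (B), there is a Borel bijection $\tau$ from $\A$ onto a closed subset $L$ of the Cantor set. Put $Y=L\times O$, and fix $y\in O$ and a Borel linear order on $X$. If $x$ is the least point of the orbit carrying $\nu\in\A$, set $\Phi(T^ix)=(\tau(\nu),\sigma^iy)$.
\end{proof}

\begin{lem}\label{glue}
Let $\{\nu_0\},\A_1,\A_2,\dots$ be disjoint sets, realized in $Z,Z_1,Z_2,\dots$, respectively. Suppose that $Z$ is strictly ergodic and that every neighborhood of $Z$ contains all but finitely many $Z_n$. Then $\{\nu_0\}\cup\bigcup_n\A_n$ is realized in $\X$. Also, any finite disjoint union of realized sets is realized in $\X$.
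\end{lem}

\begin{proof}
The bundle for $\{\nu_0\}$ has the form $\{\infty\}\times Z$. Let $L$ be the disjoint union of $\{\infty\}$ and the bases $L_n$ of the other bundles. Each $L_n$ is declared clopen in $L$, and the sets $\{\infty\}\cup\bigcup_{n>m}L_n$ are the basic neighborhoods of $\infty$. Then $L$ is compact, metrizable and zero-dimensional. Let $Y\subset L\times\X$ be the union of all the bundles. If $(t_j,y_j)\in Y$ converges to $(\infty,y)$, then $y\in Z$ by hypothesis. So $Y$ is closed, and it is a bundle.

The bijections $\tau$ combine into a Borel bijection onto $L$. By (A), we may restrict the injections $\Phi$ to the disjoint sets $X_{\{\nu_0\}},X_{\A_1},X_{\A_2},\dots$, and then they combine as well. For a finite union, argue in the same way with the topological sum of the bases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Suppose that (a) fails and that $(Y,\bar T)$ is a pure strictly uniform model. Let $\pi$ be as in Lemma \ref{crit}. By purity, each fiber of $\pi$ is a periodic orbit with period in $\Per(\K)$, and every period in $\Per_+(\K)$ appears.

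Let $y\in Y$ have period $q$. Choose disjoint open neighborhoods $G_i$ of the points $\bar T^iy$, $i\in\Z/q\Z$, and put $V=\bigcup_i(G_i\cap\bar T^{-1}G_{i+1})$. An orbit contained in $V$ runs through the sets $G_i$ cyclically, so its period is divisible by $q$. The points whose orbits lie in $V$ form the set $Y\setminus\pi^{-1}(\pi(Y\setminus V))$, which is open and contains $y$. Finitely many such sets cover $Y$, and the corresponding periods $q$ form a set $F$ as in (b).

\smallskip
\emph{Sufficiency when all measures in $\K$ are periodic.} Assume (b). Partition $\Per_+(\K)\cup F$ into sets $I_q$, $q\in F$, where $I_q$ contains $q$ and consists of multiples of $q$. Fix $q\in F$, a measure $\nu_0\in\K_q$, and an array $z$ of period $q$, with orbit $Z$. For $p\in I_q$, keep the top $p$ rows of $z$, and in all other rows write $1$ exactly in the columns divisible by $p$. The orbit $O_p$ of this array has period $p$, and every neighborhood of $Z$ contains all but finitely many $O_p$.

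By Lemma \ref{per}, $\{\nu_0\}$ is realized in $Z$ and $\K_p\setminus\{\nu_0\}$ is realized in $O_p$. By Lemma \ref{glue}, the set $\bigcup_{p\in I_q}\K_p$ is realized in $\X$, and so is the union of these sets over $q\in F$. That union is a subset of $\K$ of full measure, as required after Definition \ref{real}.

\smallskip
\emph{Sufficiency when $\K$ contains an aperiodic measure $\nu_0$.} Apply Theorem \ref{aper} to $\nu_0$ and $\X$. The ergodic measure $\Phi^*\nu_0$ is carried by one fiber. Hence $\{\nu_0\}$ is realized in a strictly ergodic system $Z=\bigcap_nS_n$, where $\X=S_0\supset S_1\supset\cdots$ are renewal systems. By compactness, every neighborhood of $Z$ contains all but finitely many $S_n$.

Let $\A$ be the set of aperiodic measures in $\K\setminus\{\nu_0\}$. By Corollary \ref{pure}, we can successively choose disjoint Borel sets $\A_1,\A_2,\ldots\subset\A$ such that $\A_n$ is realized in $S_n$ and
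$$
\xi\bigl(\A\setminus(\A_1\cup\dots\cup\A_n)\bigr)<\tfrac1n.
$$

A renewal system $S(W)$ contains an orbit of each sufficiently large period $p$: repeat a member of $W^*$ of length $p$, and in the lower rows write $1$ exactly in the columns divisible by $p$. For each $p\ge1$, choose an orbit $O_p\subset S_{n(p)}$ of period $p$, with $0\le n(p)\le p$ as large as possible. Then $n(p)\to\infty$, and $\K_p$ is realized in $O_p$ by Lemma \ref{per}.

Lemma \ref{glue} now shows that
$$
\{\nu_0\}\cup\bigcup_{n\ge1}\A_n\cup\bigcup_{p\ge1}\K_p
$$
is realized in $\X$. This is a subset of $\K$ of full measure, and the proof is complete.
\end{proof}

One property of dictionaries accounts for most of the economy: their concatenations have all large lengths. In Lemma \ref{close} it lets a new tower cut anywhere, so the towers used at different steps need not be related. At the start of the proof of Theorem \ref{aper}, and in the choice of the orbits $O_p$, it lets us place the other components inside the systems $S_n$ which shrink to $Z$. For this reason we never need $Z$ itself to be topologically mixing.

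\end{document}
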